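\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Nalg}{\mathcal N}
\newcommand{\Tor}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
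\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lyapunov Exponents and the Discontinuity of Twisted $L^2$-Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L^2$-torsion of a closed manifold as a function of a twisting representation. L\"uck asked whether this function is continuous on the representation variety. We show that it need not be. There is a closed five-manifold with residually finite fundamental group whose twisted $L^2$-torsion is defined for every finite-dimensional representation and is discontinuous at almost every point of a nonempty open subset of the $\SL_2(\C)$ representation variety. The same holds for $\SL_2(\R)$.

The proof uses lamplighter projections and a Schur complement to express the torsion by the Lyapunov exponent of a self-similar random word in three matrices. This exponent vanishes whenever the last two matrices satisfy a relation. Its positivity follows from the convergence of a small-divisor series, which generalizes the series used by Wang, Wang and Yang to answer a question of Li and Thom.
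\end{abstract}

\noindent\textit{Keywords:} twisted $L^2$-torsion, Fuglede--Kadison determinant, representation variety, Lyapunov exponent, lamplighter groups, small divisors

\section{Introduction}\label{s1}

Let $X$ be a finite connected CW complex with fundamental group $\pi$. Write $\lambda$ for the left regular representation of $\pi$ and $\Nalg\pi$ for its group von Neumann algebra. A representation $\rho:\pi\to\GL_n(\C)$, not necessarily unitary, defines a ring homomorphism
\[
\theta_\rho:\C[\pi]\longrightarrow\Nalg\pi\otimes M_n(\C),\qquad \theta_\rho(g)=\lambda(g)\otimes\rho(g).
\]
Applying $\theta_\rho$ to the boundary matrices $c_p$ of the universal cover gives a chain complex of Hilbert modules. Let $\det$ be the Fuglede--Kadison determinant \cite{FK}, and let $\det'$ be this determinant taken on the orthogonal complement of the kernel. The complex is \emph{$\det$-$L^2$-acyclic} if its reduced homology vanishes and every $\det'\theta_\rho(c_p)$ is positive. In that case the \emph{twisted $L^2$-torsion} is
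\begin{equation}\label{e1}
\Tor(X;\rho)=-\sum_p(-1)^p\log{\det}'\theta_\rho(c_p).
\end{equation}
For $\rho$ with values in $\SL_n(\C)$, it does not depend on the lifts of the cells and is a simple homotopy invariant. The general theory is developed in \cite{Lueck,LueckTwist}.

One-dimensional twists lead to the $L^2$-Alexander invariants of Li--Zhang and Dubois--Friedl--L\"uck \cite{LiZhang,DFL}. Liu and Friedl--L\"uck showed that these invariants recover the Thurston norm of an aspherical three-manifold \cite{Liu,FriedlLueck}. For residually finite groups, L\"uck proved that $\det$-$L^2$-acyclicity survives twisting by representations that factor through $\Z^d$ \cite{LueckTwist}. For general representations he posed the following problem \cite[Problem~10.11]{LueckTwist}; see also \cite[Sec.~1.1]{BR}, \cite[Sec.~1]{Duan} and the survey \cite[Sec.~12]{KKL}.

\medskip
\noindent\textbf{Continuity question.} Suppose that $\Tor(X;\rho)$ is defined for all $n$-dimensional representations $\rho$. Does it depend continuously on $\rho$?
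\medskip

The earlier results on this question are affirmative. Liu treated one-dimensional twists by a convexity argument valid for residually finite groups \cite{Liu}. For three-manifolds, Duan proved continuity on the upper triangular representations, and recorded the general case as open \cite{Duan}. B\'enard--Raimbault proved real analyticity near the holonomy representation of a hyperbolic three-manifold, where the twisted Laplacians have a spectral gap \cite{BR}. Kammeyer's counterexample to determinant approximation \cite{Kammeyer} concerns a different limit, in which the group is replaced by its finite quotients.

Our main result gives a negative answer. Let $F=\langle a,b,c\rangle$ be the free group of rank three, let $\F$ be the field with four elements, and put
\begin{equation}\label{e2}
G=\GL_4\bigl(\F[s^{\pm1}]\bigr)\times F\times\Z.
\end{equation}
This group is finitely presented and residually finite. We identify a triple $(A,B,C)\in\SL_2(\C)^3$ with the representation of $G$ that sends $a,b,c$ to $A,B,C$ and is trivial on the other two factors. Let $\rho_{\mathrm{triv}}=(I,I,I)$.

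\begin{theorem}\label{t1}
There is a closed connected orientable smooth five-manifold $M$ with fundamental group $G$ and with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The twisted chain complex of $M$ is $\det$-$L^2$-acyclic for every finite-dimensional complex representation of $G$.
\item For $\K=\R$ and for $\K=\C$ there is a nonempty open set $\mathcal U_\K\subset\SL_2(\K)^3$, which is also open in $\Hom(G,\SL_2(\K))$, such that
\[
\Tor(M;\rho)-\Tor(M;\rho_{\mathrm{triv}})
\]
vanishes on a dense $G_\delta$ subset of $\mathcal U_\K$ and is positive Haar almost everywhere on $\mathcal U_\K$. In particular, $\Tor(M;\cdot)$ is discontinuous at almost every point of $\mathcal U_\K$.
\item For every $n\ge2$, the function $\Tor(M;\cdot)$ is not continuous on $\Hom(G,\SL_n(\K))$.
\end{enumerate}
\end{theorem}

In view of Liu's work, $n=2$ is the first dimension in which such an example could be expected. Moreover, ``almost every'' cannot be improved to ``every''; see Remark~\ref{r1}.

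The starting point is a recent paper of Wang--Wang--Yang \cite{WWY}. A projection $\mathfrak e$ in a lamp group and the shift $t$ give the operator $t^{-1}\mathfrak e$, which is a direct sum of nilpotent shifts with geometric weights \cite{GZ,DicksSchick}. Using this decomposition, they showed that the determinant of a Jacobi pencil is positive exactly when a series
\begin{equation}\label{e3}
\sum_{n\ge1}W^{-n}\log\frac1{|\sin(n\pi\phi)|},\qquad W>1,
\end{equation}
converges. A Liouville choice of $\phi$ then answers a question of Li and Thom \cite{LiThom}. In that example $\phi$ enters through a coefficient of the pencil. In the continuity question the coefficients are fixed integers, and only $\rho$ varies. Twisting the shift merely conjugates each finite Jacobi block, so the example does not apply directly.

We therefore use the finite blocks to build infinite paths that retrace themselves at every scale. The role of \eqref{e3} is taken by the series
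\begin{equation}\label{e4}
\Sigma(B,C)=\sum_{v\in\langle b,c\rangle\setminus\{1\}}4^{-|v|}
\Bigl(\log^-|v(B,C)_{12}|+\log^-|v(B,C)_{21}|\Bigr)\in[0,\infty],
\end{equation}
where $|v|$ is the reduced length and $\log^-=\max\{0,-\log\}$. Put
\[
A_w=\diag(w^{-1},w),\qquad r(B)=\frac{\min\{|B_{12}|,|B_{21}|\}}{3\norm B}.
\]
Theorem~\ref{t1} is deduced from the following statement about a single matrix.

\begin{theorem}\label{t2}
There is a square matrix $\mathbf L$ over $\Q[G]$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\det\theta_\rho(\mathbf L)\ge1$ for every finite-dimensional complex representation $\rho$ of $G$.
\item If $\rho=(A,B,C)$ and $B,C$ satisfy a nontrivial relation, then $\det\theta_\rho(\mathbf L)=1$.
\item If $\Sigma(B,C)<\infty$ and $\rho=(A_w,B,C)$, then $\det\theta_\rho(\mathbf L)>1$ for all $w$ with $0<|w|<r(B)$, apart from a polar set.
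\end{enumerate}
\end{theorem}

Several further ideas are borrowed. Encoding a machine by clopen subsets of a compact abelian group is due to Austin and Grabowski \cite{Austin,Grabowski}. Making a machine reversible by walking around its tree of configurations goes back to Sipser \cite{Sipser}. The link between determinants and Lyapunov exponents is Deninger's \cite{Deninger}, and our lower bound refines Herman's subharmonicity method \cite{Herman}. Discontinuous Lyapunov exponents are well known in dynamics \cite{Johnson,Furman,Bochi,WangYou}, and a series like \eqref{e3} occurs for random products of a rotation and a rank-one matrix \cite{AvilaBochi}. The work here is to obtain such behavior from one finite integral chain complex over a residually finite group.

Section~\ref{s2} collects the facts we need about $G$, about determinants, and about the series \eqref{e4}. Section~\ref{s3} constructs the self-similar word and studies its Lyapunov exponent. Section~\ref{s4} converts this exponent into a determinant by Schur reduction and proves Theorems~\ref{t2} and~\ref{t1}.

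\section{Preliminaries}\label{s2}

\subsection{The group and its lamp projections}

Let $R=\F[s^{\pm1}]$ and $G_0=\GL_4(R)\times F$, so that $G=G_0\times\langle t\rangle$. The group $\SL_4(R)$ is finitely presented \cite{Behr}, and $R^\times$ is finitely generated abelian. Hence $G$ is finitely presented. Each of its three factors is residually finite.

Let $\Omega=(\F^\Z)^3$, with Haar probability measure $\mu$, and write its points as $\omega=(x,z,y)$. The ring $R$ acts on $\F^\Z$, with $s$ acting as the shift $(Sx)_n=x_{n+1}$. Thus $\Gamma=\GL_3(R)$ acts on $\Omega$ by continuous automorphisms. The characters of $\Omega$ are
\[
\omega\longmapsto(-1)^{\tr_{\F/\F_2}((r_1x+r_2z+r_3y)_0)},\qquad (r_1,r_2,r_3)\in R^3.
\]
They form a group $V\cong R^3$ on which $\Gamma$ acts by inverse transposes. Consequently $H=V\rtimes\Gamma$ embeds in $\GL_4(R)$ as the affine group.

The characters take the values $\pm1$, so $\Q[V]$ is the algebra of locally constant rational functions on $\Omega$. In particular, it contains the projection $\one_E$ of every clopen set $E$. Likewise $\Nalg V=L^\infty(\Omega,\mu)$, with trace given by integration. For $\gamma\in\Gamma$, let $\mathsf u_\gamma=\gamma^{-1}\in H$. Then
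\begin{equation}\label{e5}
\mathsf u_\gamma f=(f\circ\gamma)\,\mathsf u_\gamma,\qquad f\in L^\infty(\Omega,\mu).
\end{equation}
After discarding a $\Gamma$-invariant null set, we assume that every finite word occurs in each of $x,z,y$ infinitely often in both directions.

\subsection{Determinants of affiliated operators}

Let $\mathcal M$ be a von Neumann algebra with a faithful normal finite trace $\tau$. Matrix algebras always carry the unnormalized trace. Let $\mathcal M^\Delta$ be the set of affiliated operators $T$ with $\tau(\log^+|T|)<\infty$, and put $\det T=\exp\tau(\log|T|)$. Thus $\det T=0$ if $T$ has a nonzero kernel. The following facts are proved by Haagerup--Schultz \cite[Sec.~2]{HS}.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} $\mathcal M^\Delta$ is an algebra on which $\det$ is multiplicative. If $\det T>0$, then $T$ is invertible in $\mathcal M^\Delta$.
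\item\label{D2} If $p\in\mathcal M$ is a projection with $Tp=pTp$, then $\det T$ is the product of the determinants of $pTp$ and $p^\perp Tp^\perp$ in the two corner algebras, with the restricted traces.
\item\label{D3} There is a measure $\nu_T$ on $\C$, the Brown measure, such that $\log\det(T-\zeta)=\int\log|z-\zeta|\,d\nu_T(z)$ for all $\zeta\in\C$. Its image under $z\mapsto z^n$ is $\nu_{T^n}$, and $\int\log^+|z|\,d\nu_T\le\tau(\log^+|T|)$.
\end{enumerate}
With $d\zeta$ denoting normalized arc length on the unit circle $\mathbb T$, define
\[
m(T)=\int_{\mathbb T}\log\det(1-\zeta T)\,d\zeta=\int_\C\log^+|z|\,d\nu_T(z).
\]
By \ref{D3},
\begin{equation}\label{e6}
\max\{0,\log\det T\}\le m(T)\le\frac1n\tau(\log^+|T^n|),\qquad n\ge1.
\end{equation}

\subsection{Random reduced words and small divisors}

Fix a bijection $\iota:\F\to\{b^{\pm1},c^{\pm1}\}$. An integer $n$ is a \emph{break} of $y\in\F^\Z$ if $\iota(y_{n-1})\iota(y_n)=1$. For $\omega=(x,z,y)$ define
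\begin{equation}\label{e7}
v(\omega)=v(y)=
\begin{cases}
\iota(y_0)\cdots\iota(y_{j-1}),&\text{if $0$ is a break and $j\ge1$ is the next break},\\
b,&\text{if $0$ is not a break}.
\end{cases}
\end{equation}
This is always a nontrivial reduced word. A given nontrivial reduced word $v_*$ in $b,c$ arises from the first case with probability $4^{-|v_*|-2}$. Hence
\begin{equation}\label{e8}
0<\mu\{v=v_*\}\le4\cdot4^{-|v_*|}.
\end{equation}
There are $4\cdot3^{j-1}$ reduced words of length $j$, so $|v|$ is integrable.

\begin{example}
Let $B$ be the rotation by $\pi\phi$. The terms $v=b^{\pm n}$ of \eqref{e4} add up to four times the series \eqref{e3} with $W=4$. As in that case, \eqref{e4} diverges at every exact resonance and converges for almost every parameter.
\end{example}

\begin{lemma}\label{l1}
For $\K=\R$ and $\K=\C$, one has $\Sigma(B,C)<\infty$ for almost every $(B,C)\in\SL_2(\K)^2$.
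\end{lemma}

\begin{proof}
Let $\psi(B,C)=\sum_{v\ne1}4^{-|v|}\log|v(B,C)_{12}\,v(B,C)_{21}|$. On a compact set, $\log\norm{v(B,C)}$ is at most a constant times $|v|$, and $\sum_v4^{-|v|}|v|<\infty$. Therefore $\psi$ is plurisubharmonic or identically $-\infty$ on the connected manifold $\SL_2(\C)^2$, and $\Sigma<\infty$ exactly where $\psi>-\infty$.

Take $B,C\in\SL_2(\Z)$ freely generating a Schottky group. Every $v(B,C)$ with $v\neq1$ is then hyperbolic, so its off-diagonal entries are nonzero integers. Thus $\psi(B,C)\ge0$, and $\{\psi=-\infty\}$ is pluripolar.

A pluripolar subset of $\C^N$ is null. It also meets $\R^N$ in a null set: for $N=1$ polar sets have zero length \cite{Ransford}, and the general case follows by Fubini's theorem and induction. In suitable local coordinates, $\SL_2(\R)^2\subset\SL_2(\C)^2$ is $\R^6\subset\C^6$.
\end{proof}

We also need open sets in which resonances are dense. Put
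\[
\begin{aligned}
\mathcal O_\R&=\{(B,C)\in\SL_2(\R)^2\mid|\tr B|<2\},\\
\mathcal O_\C&=\{(B,C)\in\SL_2(\C)^2\mid|\tr^2B-4|+|\tr[B,C]-2|<1\}.
\end{aligned}
\]
Much more general versions of the next lemma are known \cite{Sullivan,Glutsyuk}. We include a short proof based on J\o rgensen's iteration \cite{Jorgensen}.

\begin{lemma}\label{l2}
The pairs that satisfy a nontrivial relation are dense in $\mathcal O_\K$.
\end{lemma}

\begin{proof}
For $\K=\R$, approximate the elliptic matrix $B$ by matrices of finite order.

For $\K=\C$, let $C_0=C$ and $C_{n+1}=C_nBC_n^{-1}$. Put $p=\tr^2B-4$ and $q_n=\tr[B,C_n]-2$. For diagonal $B$ one finds $q_0=-pC_{12}C_{21}$ and
\[
q_{n+1}=q_n(q_n-p).
\]
The last identity holds in general by density. In particular, every $q_n$ is a nonconstant holomorphic function. On $\mathcal O_\C$ we have $|q_n|<1$, and $q_n\to0$ geometrically, uniformly on compact sets.

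Suppose that a coordinate ball in $\mathcal O_\C$ contains only free pairs. We may assume that $p\ne0$ on it. If $q_n$ took a value in $(-1,0]$ there, the open mapping theorem would give a point of the ball at which $[B,C_n]$ is elliptic of finite order. The word $[B,C_n]$ is nontrivial because its trace is nonconstant, so this is impossible. Hence $q_n$ omits $(-\infty,0]$, and its argument changes by less than $2\pi$ along any path in the ball. Now
\[
q_n=q_0(-p)^n\prod_{j<n}(1-q_j/p).
\]
Along a fixed path, the change of argument of the product is bounded in $n$. So the argument of $p$ does not change along any path in the ball. This contradicts the fact that $p$ is nonconstant and holomorphic.
\end{proof}

\section{Self-similar words and Lyapunov exponents}\label{s3}

\subsection{A tree and its contour}

Let $\ell(x)=\min\{k\ge0\mid x_{-k-1}\ne0\}$ be the length of the run of zeros just to the left of the origin. The \emph{level} of $\omega=(x,z,y)$ is $\ell(x)$. Put
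\[
D=\{\omega\mid z_0=1,\ \ell(z)>\ell(x)\},\qquad D_0=D\cap\{x_0=0\}.
\]
Since $\mu\{\ell(x)\ge k\}=4^{-k}$, we have $\mu(D)=1/20$ and $\mu(D_0)=1/80$. Consider the following elements of $\Gamma$:
\[
\alpha(x,z,y)=(Sx,z,Sy),\quad \beta(x,z,y)=(x,Sz,y),\quad p_e(x,z,y)=(x+ez,z,y)\ \ (e\in\F).
\]
On $D$, the map $p_e$ preserves the level and adds $e$ to $x_0$. Enumerate $\F$ as $e_0=0,e_1,e_2,e_3$. Then $D$ is partitioned into quadruples
\[
\omega_i=p_{e_i}\omega_0,\qquad \omega_0\in D_0,\quad 0\le i\le3.
\]
On $D_0$, the map $\alpha$ raises the level by one, and
\begin{equation}\label{e9}
\alpha D_0=\{z_0=1,\ \ell(z)\ge\ell(x)\ge1\}\supset D\cap\{\ell(x)\ge1\}.
\end{equation}

\noindent\textbf{The tree.}
The \emph{parent} of $\omega\notin D$ is $\beta\omega$. The parent of each member of a quadruple $\omega_0,\dots,\omega_3$ is $\alpha\omega_0$. Thus the children of $\omega$ are $\beta^{-1}\omega$, if this point is not in $D$, together with one quadruple, if $\omega\in\alpha D_0$. We count a point among its own ancestors and descendants.

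Every $\beta$-orbit meets $D$ infinitely often in both directions. By induction on the level, every point therefore has finitely many descendants. For the same reason, a point of level $k$ has exactly one ancestor in $D$ at each level $k'\ge k$.

\medskip
\noindent\textbf{The contour.}
We define a graph with three vertices $\omega^-,\omega^\circ,\omega^+$ for each $\omega\in\Omega$. Its oriented edges have labels in $F$. Reversing an edge inverts its label, and an unmarked arrow has label $1$. Each point $\omega$ creates the following edges.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item If $\beta^{-1}\omega\in D$, the edge $\omega^-\to\omega^\circ$. Otherwise, the edges $\omega^-\to(\beta^{-1}\omega)^-$ and $(\beta^{-1}\omega)^+\to\omega^\circ$.
\item If $\omega\notin\alpha D_0$, an edge from $\omega^\circ$ to $\omega^+$. Its label is $a$ if $\omega$ has level $0$, and $1$ otherwise.
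\item If $\omega=\alpha\omega_0$ with $\omega_0\in D_0$, the five edges
\[
\omega^\circ\to\omega_0^-,\quad
\omega_0^+\xrightarrow{\,v\,}\omega_1^+,\quad
\omega_1^-\xrightarrow{\,v\,}\omega_2^-,\quad
\omega_2^+\to\omega_3^-,\quad
\omega_3^+\to\omega^+,
\]
where $v=v(\omega_0)$. The two marked edges are the \emph{turning edges} of $\omega_0$.
\end{enumerate}
The vertex $\omega^\circ$ lies on two edges created by $\omega$. Each of $\omega^\pm$ lies on one edge created by $\omega$ and one created by its parent. So every vertex has degree two.

By induction on the number of descendants, the edges created by the descendants of $\omega$ form a path $P(\omega)$ from $\omega^-$ to $\omega^+$. The path of the parent extends $P(\omega)$ at both ends. Hence each component of the graph is a bi-infinite line, and is an increasing union of paths $P(\omega)$ with $\omega\in D$.

Let $W(\omega)$ be the sequence of nontrivial labels along $P(\omega)$. We regard the label of a turning edge as a single \emph{turning letter}, and call $a^{\pm1}$ the \emph{$a$-letters}. A sequence is \emph{regular} if it begins and ends with $a$, and any two successive $a$-letters are either adjacent and equal, or mutually inverse and separated by exactly one turning letter.

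\begin{lemma}\label{l3}
The sequence $W(\omega)$ depends only on $(\ell(x),z,y)$. It is empty or regular, and it is regular if $\omega\in D$.
\end{lemma}

\begin{proof}
We use induction on the number of descendants. We have $W(\omega)=W'W''$. Here $W'$ is empty or equals $W(\beta^{-1}\omega)$, and $W''$ is empty, or $a$, or
\begin{equation}\label{e10}
W(\omega_0)\,v\,W(\omega_1)^{-1}\,v\,W(\omega_2)\,W(\omega_3).
\end{equation}
By \eqref{e9}, which cases occur depends only on $\ell(x)$ and $z$. The data of the children are $(\ell(x),S^{-1}z,y)$ and $(\ell(x)-1,z,S^{-1}y)$. This proves the first assertion.

The points $\omega_i$ lie in $D$, so \eqref{e10} is regular by induction. A concatenation of regular sequences is regular. If $\omega\in D$, then $\omega$ has level $0$ or lies in $\alpha D_0$, so $W''$ is not empty.
\end{proof}

In particular, the four sequences $W(\omega_i)$ in \eqref{e10} coincide.

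\medskip
\noindent\textbf{The exponent.}
Let $\Xi$ be the set of oriented edges. Recording the initial vertex, and which of its two edges is used, identifies $\Xi$ with $\Omega\times\{1,\dots,6\}$. We give $\Xi$ the product of $\mu$ and counting measure, again written $\mu$. Let $\sigma(\xi)$ be the label of $\xi$, and let $\Phi\xi$ be the next oriented edge along the line.

There is a finite partition of $\Xi$ into sets $E\times\{q\}$ on which
\begin{equation}\label{e11}
\Phi(\omega,q)=(\gamma\omega,q'),\qquad \sigma(\omega,q)=1,\ a^{\pm1}\ \text{or}\ v(\omega)^{\pm1}.
\end{equation}
Here $\gamma\in\Gamma$, $q'$ and the formula for $\sigma$ are fixed on each piece, and $E$ is a finite Boolean combination of clopen sets and $\Gamma$-translates of $D$. So the bijection $\Phi$ preserves $\mu$, and so does reversal. More generally, suppose that pairwise disjoint finite sets of edges $Q(\omega)$ in the line of $\omega$ are assigned measurably to points $\omega$. Since $\Gamma$ preserves $\mu$, the corresponding oriented edges have measure $2\int|Q(\omega)|\,d\mu$. In particular,
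\begin{equation}\label{e12}
\mu\{\sigma=a^{\pm1}\}=\frac32,\qquad \mu\{\text{oriented turning edges}\}=4\mu(D_0)=\frac1{20}.
\end{equation}

Put $\sigma_n(\xi)=\sigma(\xi)\sigma(\Phi\xi)\cdots\sigma(\Phi^{n-1}\xi)$. For $\rho\in\SL_2(\C)^3$, the function $\log\norm{\rho(\sigma)}$ is integrable by \eqref{e8}. By the Furstenberg--Kesten theorem \cite{Viana}, the limit $\Lambda(\rho,\xi)=\lim\frac1n\log\norm{\rho(\sigma_n(\xi))}$ exists almost everywhere, and
\begin{equation}\label{e13}
\Lambda(\rho):=\int_\Xi\Lambda(\rho,\xi)\,d\mu
=\lim_{n\to\infty}\frac1n\int_\Xi\log\norm{\rho(\sigma_n)}\,d\mu
=\inf_{n\ge1}\frac1n\int_\Xi\log\norm{\rho(\sigma_n)}\,d\mu.
\end{equation}
Each integral on the right is continuous in $\rho$ by dominated convergence. Thus $\Lambda$ is upper semicontinuous. It is also nonnegative and invariant under conjugation.

\begin{lemma}\label{l4}
Let $\Xi'\subset\Xi$ be a measurable union of lines, with both orientations. Let $Q(\omega)$, $\omega\in\mathcal B\subset\Omega$, be a measurable family of pairwise edge-disjoint finite paths in $\Xi'$, where $Q(\omega)$ lies in the line of $\omega$ and has label $g_\omega\in F$. Let $\Xi''\subset\Xi'$ consist of the oriented edges on none of these paths. Then
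\[
\int_{\Xi'}\Lambda(\rho,\xi)\,d\mu\le2\int_{\mathcal B}\log\norm{\rho(g_\omega)}\,d\mu+\int_{\Xi''}\log\norm{\rho(\sigma)}\,d\mu.
\]
\end{lemma}

\begin{proof}
Put $f=\log\norm{\rho(\sigma)}$ on $\Xi''$, and $f=|Q(\omega)|^{-1}\log\norm{\rho(g_\omega)}$ on both orientations of the edges of $Q(\omega)$. The right-hand side is $\int_{\Xi'}f\,d\mu$.

Apart from a finite initial part, a forward $\Phi$-orbit in $\Xi'$ is a concatenation of edges of $\Xi''$ and of whole paths $Q(\omega)$, traversed in either direction. A matrix in $\SL_2(\C)$ has the same norm as its inverse. Hence
\[
\log\norm{\rho(\sigma_n(\xi))}\le C(\xi)+\sum_{j<n}f(\Phi^j\xi)
\]
for infinitely many $n$, with $C(\xi)<\infty$. Divide by $n$ and apply Birkhoff's theorem.
\end{proof}

\subsection{Relations force a zero exponent}

\begin{proposition}\label{p1}
If $\rho=(A,B,C)$ and $B,C$ satisfy a nontrivial relation, then $\Lambda(\rho)=0$.
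\end{proposition}

\begin{proof}
Let $v_*\in\langle b,c\rangle\setminus\{1\}$ satisfy $\rho(v_*)=I$. For $\omega_0\in D_0$ with $v(\omega_0)=v_*$, let $Q(\omega_0)$ be the subpath of $P(\alpha\omega_0)$ from $\omega_0^+$ to $\omega_2^+$. By Lemma~\ref{l3}, its label is $v_*W^{-1}v_*W$ with $W=W(\omega_0)$. This label lies in the kernel of $\rho$.

The path $Q(\omega_0)$ consists of $P(\omega_1)$, $P(\omega_2)$ and the turning edges of $\omega_0$. Let $Q(\omega_0')$ be another such path, where the level of $\omega_0'$ is at most that of $\omega_0$. If the two paths share an edge, then $\alpha\omega_0'$ is a descendant of $\omega_1$ or $\omega_2$, and so $Q(\omega_0')\subset Q(\omega_0)$. Thus any two of these paths are nested or edge-disjoint.

We claim that they cover almost every edge. Consider an edge created by $\omega=(x,z,y)$. The ancestors of $\omega$ in $D$ have the form
\[
\omega^{(j)}=(x^{(j)},S^{n_j}z,S^jy),\qquad j\ge0,
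\]
where the integers $n_j$ depend only on $z$ and $\ell(x)$. Put $d_j=x^{(j)}_0$. Then $x^{(0)}=x$ and $x^{(j+1)}=S(x^{(j)}+d_jS^{n_j}z)$, whence
\[
d_j=x_j+\sum_{i<j}d_i\,z_{n_i+j-i}.
\]
Conditionally on $z$, $y$ and $(x_n)_{n<0}$, the $d_j$ are therefore independent and uniform in $\F$. Also $v(S^jy)=v_*$ for infinitely many $j$. Almost surely one of these $j$ has $d_j\in\{e_1,e_2\}$. Then $P(\omega^{(j)})$, which contains the given edge, lies in one of the paths $Q(\omega_0)$. This proves the claim.

Apply Lemma~\ref{l4}, with $\Xi'=\Xi$, to the maximal paths among those $Q(\omega_0)$ for which $\omega_0$ has level at most $K$. The first integral on the right vanishes. By the claim and dominated convergence, the second tends to zero as $K\to\infty$.
\end{proof}

\subsection{Small divisors and a positive exponent}

Fix $B,C\in\SL_2(\C)$ with $\Sigma(B,C)<\infty$. Put $\delta=\min\{|B_{12}|,|B_{21}|\}>0$ and $\rho_w=(A_w,B,C)$. We rescale the $a$-letters so that the matrices extend to $w=0$. For $w\in\C$, let
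\[
\mathsf M_w(\xi)=
\begin{cases}
\diag(1,w^2),&\sigma(\xi)=a,\\
\diag(w^2,1),&\sigma(\xi)=a^{-1},\\
\sigma(\xi)(B,C),&\sigma(\xi)\in\langle b,c\rangle.
\end{cases}
\]
For a path $P$, let $\mathsf M_w(P)$ be the ordered product along $P$. If $w\ne0$ and $P$ has $k$ $a$-letters, then $\mathsf M_w(P)$ is $w^k$ times the image of the label of $P$ under $\rho_w$.

\begin{lemma}\label{l5}
Let $P$ be a path whose sequence of letters is regular and has $j$ turning letters, all equal to $b^{\pm1}$. If $|w|<r(B)$, then $\mathsf M=\mathsf M_w(P)$ satisfies
\[
(\delta/2)^j\le|\mathsf M_{11}|\le\norm B^j,\qquad \norm{\mathsf M}\le2|\mathsf M_{11}|.
\]
\end{lemma}

\begin{proof}
The bound $|\mathsf M_{11}|\le\norm B^j$ holds because $|w|<1$. Let $\eta=\delta/(2\norm B)\le1/2$. Say that a nonzero row vector $(t_1,t_2)$ has type $+$ if $|t_2|\le\eta|t_1|$, and type $-$ if $|t_1|\le\eta|t_2|$.

Right multiplication by $\diag(1,w^2)$ preserves type $+$ and the dominant coordinate. Right multiplication by $B^{\pm1}\diag(w^2,1)$ sends a vector of type $+$ to a vector $(t_1',t_2')$ with
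\[
|t_2'|\ge(\delta-\eta\norm B)|t_1|=\frac\delta2|t_1|,\qquad
|t_1'|\le2|w|^2\norm B\,|t_1|\le\eta|t_2'|.
\]
So the image has type $-$. The same statements hold with the two coordinates interchanged.

For $|\zeta|\le1$, the first letter sends $(1,\zeta)$ to a vector of type $+$ with dominant coordinate $1$. By regularity, $(1,\zeta)\mathsf M$ has type $+$ and $|\mathsf M_{11}+\zeta\mathsf M_{21}|\ge(\delta/2)^j$. Taking $\zeta=0$ gives the lower bound. Since $\zeta$ is arbitrary, $|\mathsf M_{21}|<|\mathsf M_{11}|$. Taking $\zeta=\pm1$ gives $|\mathsf M_{12}\pm\mathsf M_{22}|\le|\mathsf M_{11}|$. Hence every entry has modulus at most $|\mathsf M_{11}|$.
\end{proof}

\begin{proposition}\label{p2}
One has $\Lambda(\rho_w)>0$ for all $w$ with $0<|w|<r(B)$, apart from a polar set.
\end{proposition}

\begin{proof}
We restrict to the lines whose turning letters at the first $K$ levels are $b^{\pm1}$, and show that the exponent on these lines is nearly harmonic in $w$.

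The sequence $\bar y=S^{-\ell(x)}y$ does not change on passing to the parent, so it is constant along each line. It is uniformly distributed and independent of $(x,z)$. For $K\ge1$, let
\[
\Omega_K=\{\omega\mid\text{none of }0,\dots,K-1\text{ is a break of }\bar y\}.
\]
This event has measure $(3/4)^K$ and is independent of $(\bar y_n)_{n\ge K-1}$. Let $\mu_K$ be $(4/3)^K\mu$, restricted to $\Omega_K$ or to $\Xi_K=\Omega_K\times\{1,\dots,6\}$. Then \eqref{e12} also holds for $\mu_K$. Put $\Lambda_K(\rho)=\int\Lambda(\rho,\xi)\,d\mu_K$, so that
\begin{equation}\label{e14}
\Lambda(\rho)\ge(3/4)^K\Lambda_K(\rho).
\end{equation}

Let $\mathcal B_K$ be the set of points of level $K$ in $D\cap\Omega_K$. Then $\mu_K(\mathcal B_K)\le4^{-K}$. The paths $P(\omega)$, $\omega\in\mathcal B_K$, are disjoint. Together they consist of the edges created by the points of $\Omega_K$ of level at most $K$. Hence they contain all $a$-letters of $\Xi_K$, and all their turning letters are $b^{\pm1}$. The remaining oriented turning edges of $\Xi_K$ have $\mu_K$-measure
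\[
m_K=4\mu\bigl(D_0\cap\{\ell(x)\ge K\}\bigr)\longrightarrow0.
\]
By the independence just noted, their labels have the distribution of $v$ in \eqref{e7}, up to inversion.

Define
\[
h_K(w)=2\int_{\mathcal B_K}\log|\mathsf M_w(P(\omega))_{11}|\,d\mu_K,
\]
\[
u_K(w)=\lim_{n\to\infty}\frac1n\int_{\Xi_K}\log\norm{\mathsf M_w(\xi)\cdots\mathsf M_w(\Phi^{n-1}\xi)}\,d\mu_K.
\]
By Lemma~\ref{l5} and \eqref{e12}, the function $h_K$ is harmonic on the disc $|w|<r(B)$, and
\begin{equation}\label{e15}
h_K(w)\ge-\frac1{20}\log^+\frac2\delta.
\end{equation}
The averages defining $u_K$ are subharmonic in $w$ and decrease along the powers of two. So $u_K$ is subharmonic. By \eqref{e12},
\begin{equation}\label{e16}
u_K(w)=\Lambda_K(\rho_w)+\frac32\log|w|,\qquad w\ne0.
\end{equation}
Apply Lemma~\ref{l4} to the paths $P(\omega)$, $\omega\in\mathcal B_K$, and use Lemma~\ref{l5}. Since these paths contain all $a$-letters, the terms in $\log|w|$ cancel. We obtain
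\begin{equation}\label{e17}
u_K(w)\le h_K(w)+\varepsilon_K,\qquad
\varepsilon_K=2\cdot4^{-K}\log2+m_K\int_\Omega\log\norm{v(B,C)}\,d\mu,
\end{equation}
for $0<|w|<r(B)$. The submean inequality extends this to $w=0$. Note that $\varepsilon_K\to0$.

We next bound $u_K(0)$ from below. At $w=0$, the letters $a$ and $a^{-1}$ become the two coordinate projections. Let $\xi$ be an oriented turning edge with label $g$. Put $\kappa(\xi)=|g(B,C)_{12}|$ if the preceding letter on its line is $a$, and $\kappa(\xi)=|g(B,C)_{21}|$ if it is $a^{-1}$. Put $\kappa=1$ on all other edges. Inversion in $\SL_2$ changes only the signs of the off-diagonal entries. By Lemma~\ref{l3}, $\kappa$ is therefore invariant under reversal.

Again by Lemma~\ref{l3}, if a path $P$ begins and ends with $a$-letters, then $\mathsf M_0(P)$ is a matrix unit times a scalar of modulus $\prod_{\xi\in P}\kappa(\xi)$. An additional turning letter at the beginning or the end multiplies the norm by the norm of a column or a row, and that column or row contains the entry defining $\kappa$. A path without $a$-letters has at most one turning letter. Thus $\norm{\mathsf M_0(P)}\ge\prod_{\xi\in P}\kappa(\xi)$ for every finite path $P$. Using \eqref{e8}, we get
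\begin{equation}\label{e18}
u_K(0)\ge\int_{\Xi_K}\log\kappa\,d\mu_K\ge h_K(0)-4m_K\Sigma(B,C).
\end{equation}

By \eqref{e17} and \eqref{e18}, the functions $\varphi_K=h_K+\varepsilon_K-u_K$ are nonnegative and superharmonic on the disc, and $\varphi_K(0)\to0$. Choose $K_i\to\infty$ with $\sum_i\varphi_{K_i}(0)<\infty$. Then $\sum_i\varphi_{K_i}$ is superharmonic and not identically $+\infty$, so it is finite outside a polar set \cite[Ch.~3]{Ransford}. For $w\ne0$ outside this set, $\varphi_{K_i}(w)\to0$. Hence \eqref{e15} and \eqref{e16} give
\[
\liminf_{i\to\infty}\Lambda_{K_i}(\rho_w)\ge\frac32\log\frac{3\norm B}\delta-\frac1{20}\log^+\frac2\delta>0,
\]
where we used $\norm B\ge\max\{1,\delta\}$. The proposition follows from \eqref{e14}.
\end{proof}

\section{Fuglede--Kadison determinants and L\"uck's continuity problem}\label{s4}

\subsection{Schur reduction to a group-ring matrix}

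Let $\rho\in\SL_2(\C)^3$ and $\mathcal M=\Nalg G_0\otimes M_2(\C)$. For a measurable function $\varphi:\Omega\to F\cup\{0\}$ with integrable word length, put
\[
\theta_\rho(\varphi)=\sum_{g\in F}\one_{\{\varphi=g\}}\,\theta_\rho(g)\in\mathcal M^\Delta.
\]
A function on $\Xi$ gives a diagonal $6\times6$ matrix in the same way. With $\epsilon_{qq'}$ denoting the matrix units, define
\begin{equation}\label{e19}
U=\sum\one_E\,\mathsf u_\gamma\otimes\epsilon_{qq'},\qquad T_\rho=\theta_\rho(\sigma)U\in M_6(\mathcal M)^\Delta,
\end{equation}
where the sum runs over the pieces in \eqref{e11}. Since $\Phi$ is a bijection, $U$ is unitary. By \eqref{e5}, $Uf=(f\circ\Phi)U$ for every measurable $f:\Xi\to M_2(\C)$.

The following is a version of Deninger's formula \cite{Deninger}.

\begin{lemma}\label{l6}
For every $\rho\in\SL_2(\C)^3$, one has $m(T_\rho)=\Lambda(\rho)$.
\end{lemma}

\begin{proof}
Write $T_\rho=\rho(\sigma)\widetilde U$, where $\widetilde U=\lambda(\sigma)U$. Since $F$ commutes with $V$, the unitary $\widetilde U$ also satisfies $\widetilde Uf=(f\circ\Phi)\widetilde U$. Hence $T_\rho^n=\rho(\sigma_n)\widetilde U^n$ and
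\[
\tau(\log^+|T_\rho^n|)=\int_\Xi\log\norm{\rho(\sigma_n)}\,d\mu.
\]
By \eqref{e6} and \eqref{e13}, $m(T_\rho)\le\Lambda(\rho)$.

For the converse, apply the Oseledets theorem \cite{Viana} to the cocycle over $\Phi^{-1}$ generated by $\rho(\sigma)\circ\Phi^{-1}$. Its top exponent has integral $\Lambda(\rho)$. On the invariant set $\Xi_+$ where this exponent is positive, choose measurable unit vectors $\mathbf e(\xi)$ spanning the expanding lines. Then $\rho(\sigma(\xi))\mathbf e(\Phi\xi)=f(\xi)\mathbf e(\xi)$ for a scalar function $f$. Birkhoff's theorem gives $\int_{\Xi_+}\log|f|\,d\mu=\Lambda(\rho)$.

Let $p$ be the projection onto $\C\mathbf e(\xi)$ over $\Xi_+$, and zero elsewhere. Then $T_\rho p=pT_\rho p$ and $(pT_\rho p)(pT_\rho p)^*=|f|^2p$. By \ref{D2}, and by \eqref{e6} in the two corner algebras,
\[
m(T_\rho)=m(pT_\rho p)+m(p^\perp T_\rho p^\perp)\ge\log\det(pT_\rho p)=\Lambda(\rho).\qedhere
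\]
\end{proof}

The operator $T_\rho$ does not come from the group ring, because $\one_D$ and $v$ are not locally constant. However, each of them is found by shifting a sequence until a local condition fails. We describe such a \emph{scan} by an element $J\in\Gamma$, a locally constant function $g:\Omega\to F$, and clopen sets
\[
\mathcal C,\qquad E_{\mathrm{in}}\subset\Omega\setminus J\mathcal C,\qquad E_{\mathrm{out}}\subset\Omega\setminus\mathcal C.
\]
Put
\[
n(\omega)=\min\{n\ge0\mid J^n\omega\notin\mathcal C\},\qquad
\varphi(\omega)=g(\omega)g(J\omega)\cdots g(J^{n(\omega)}\omega),
\]
and let $E=\{\omega\in E_{\mathrm{in}}\mid J^{n(\omega)}\omega\in E_{\mathrm{out}}\}$. We use two scans.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Take $J(x,z,y)=(S^{-1}x,S^{-1}z,y)$, $g=1$, and
\[
\mathcal C=\{x_{-1}=z_{-1}=0\},\quad E_{\mathrm{in}}=\{z_0=1\},\quad E_{\mathrm{out}}=\{x_{-1}\ne0,\ z_{-1}=0\}.
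\]
Then $E=D$.
\item Take $J(x,z,y)=(x,z,Sy)$, $g(\omega)=\iota(y_0)$, and
\[
\mathcal C=\{1\text{ is not a break of }y\},\quad E_{\mathrm{in}}=\{0\text{ is a break of }y\},\quad E_{\mathrm{out}}=\Omega\setminus\mathcal C.
\]
Then $E=E_{\mathrm{in}}$, and $\varphi=v$ on $E$.
\end{enumerate}
For each scan, put $Y=\one_{\mathcal C}\,g\,\mathsf u_J$ and $Y_0=\one_{\mathcal C}\,\mathsf u_J$. These are analogues of the element $t^{-1}\mathfrak e$ in \cite{DicksSchick,WWY}. Let $\mathcal Y\subset\Q[G_0]$ be the finite set consisting of these elements and their adjoints in the group ring.

\begin{lemma}\label{l7}
Let $Y'\in\mathcal Y$. Then $\det\theta_\rho(1-Y')\ge1$ for every finite-dimensional representation $\rho$ of $G_0$. If $\rho\in\SL_2(\C)^3$, then equality holds, and $\theta_\rho(1-Y')^{-1}=\sum_{k\ge0}\theta_\rho(Y')^k$ with convergence in measure.
\end{lemma}

\begin{proof}
The element $Y'$ lies in the group algebra of $(V\rtimes\langle J\rangle)\times F$. It is homogeneous of degree $\pm1$ for the projection of this group onto $\langle J\rangle\cong\Z$. The characters of $\Z$ induce trace-preserving automorphisms of its von Neumann algebra, which take $\theta_\rho(Y')$ to $\zeta\theta_\rho(Y')$, $\zeta\in\mathbb T$. Therefore
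\[
\log\det\theta_\rho(1-Y')=m(\theta_\rho(Y'))\ge0.
\]
If $\rho\in\SL_2(\C)^3$, then the support of $\theta_\rho(Y')^k$ has trace at most $2\mu\{n\ge k\}\le2(3/4)^k$, while its norm grows at most exponentially. So $m(\theta_\rho(Y'))=0$ by \eqref{e6}. The remainder of the series is $\theta_\rho(1-Y')^{-1}\theta_\rho(Y')^k$, and the trace of its support tends to zero.
\end{proof}

We now use the standard linearization of noncommutative rational expressions.

\begin{definition}
A family of matrices over $\mathcal M^\Delta$, indexed by $\rho\in\SL_2(\C)^3$, is \emph{linearizable} if it has the form
\begin{equation}\label{e20}
\theta_\rho(\mathsf P)\,\theta_\rho(1-\mathsf N)^{-1}\,\theta_\rho(\mathsf Q).
\end{equation}
Here $\mathsf P,\mathsf N,\mathsf Q$ are matrices over $\Q[G_0]$ that do not depend on $\rho$, and $\mathsf N$ is upper triangular with diagonal entries in $\mathcal Y\cup\{0\}$.
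\end{definition}

The inverse in \eqref{e20} exists by Lemma~\ref{l7}, \ref{D1} and \ref{D2}.

\begin{lemma}\label{l8}
The family $T_\rho$ is linearizable.
\end{lemma}

\begin{proof}
Matrices over $\Q[G_0]$ give linearizable families, and so do the inverses $(1-Y')^{-1}$ with $Y'\in\mathcal Y$. A sum of linearizable families is linearized by taking $\mathsf N_1\oplus\mathsf N_2$. A product is linearized by
\[
\mathsf P=\begin{pmatrix}\mathsf P_1&0\end{pmatrix},\qquad
\mathsf N=\begin{pmatrix}\mathsf N_1&\mathsf Q_1\mathsf P_2\\0&\mathsf N_2\end{pmatrix},\qquad
\mathsf Q=\begin{pmatrix}0\\\mathsf Q_2\end{pmatrix}.
\]

Consider one of the two scans, and put $E_k=E\cap\{n=k\}$. We suppress $\theta_\rho$ from the notation. By \eqref{e5} and Lemma~\ref{l7},
\[
\one_{E_{\mathrm{in}}}(1-Y)^{-1}g\,\one_{E_{\mathrm{out}}}=\sum_{k\ge0}\one_{E_k}\varphi\,\mathsf u_J^k,\qquad
\one_{E_{\mathrm{out}}}(1-Y_0^*)^{-1}\one_{E_{\mathrm{in}}}=\sum_{l\ge0}\mathsf u_J^{-l}\one_{E_l}.
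\]
If $k>l$ and $\omega\in E_k$, then $J^{k-l}\omega\in J\mathcal C$, so $J^{k-l}\omega\notin E_l$. Hence $\one_{E_k}\mathsf u_J^{k-l}\one_{E_l}=0$ for $k>l$. Taking adjoints gives the same for $k<l$. Multiplication is continuous in measure, so the product of the two displayed operators is $\one_E\varphi$. In the same way,
\[
\one_{E_{\mathrm{in}}}(1-Y_0)^{-1}\one_{E_{\mathrm{out}}}\,g^{-1}(1-Y^*)^{-1}\one_{E_{\mathrm{in}}}=\one_E\varphi^{-1}.
\]

The first scan shows that $\one_D$ is linearizable, and hence so is each $\one_D\circ\gamma=\mathsf u_\gamma\one_D\mathsf u_\gamma^{-1}$. The second shows that $v^{\pm1}=\one_E\varphi^{\pm1}+(1-\one_E)b^{\pm1}$ is linearizable. By \eqref{e11} and \eqref{e19}, $T_\rho$ is a finite sum of products of these families and of matrices over $\Q[G_0]$.
\end{proof}

Fix $\mathsf P,\mathsf N,\mathsf Q$ linearizing $T_\rho$, and define
\begin{equation}\label{e21}
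\mathbf L=\begin{pmatrix}1-\mathsf N&-\mathsf Q\\-t\mathsf P&1\end{pmatrix}\in M_d(\Q[G]).
\end{equation}

\begin{theorem}\label{t3}
One has $\det\theta_\rho(\mathbf L)\ge1$ for every finite-dimensional complex representation $\rho$ of $G$. For $\rho\in\SL_2(\C)^3$,
\[
\log\det\theta_\rho(\mathbf L)=\Lambda(\rho).
\]
\end{theorem}

\begin{proof}
Under $\Nalg G\cong L^\infty(\mathbb T)\mathbin{\bar\otimes}\Nalg G_0$, the operator $\theta_\rho(t)$ becomes $\zeta\rho(t)$, and $\log\det$ is the integral over $\zeta$ of the fiberwise $\log\det$. By Lemma~\ref{l7} and \ref{D2}, $\det\theta_\rho(1-\mathsf N)\ge1$. So we may take the Schur complement of this block in every fiber. Using \ref{D1} and \ref{D2}, we obtain
\[
\log\det\theta_\rho(\mathbf L)=\log\det\theta_\rho(1-\mathsf N)
+m\bigl(\rho(t)\,\theta_\rho(\mathsf P)\,\theta_\rho(1-\mathsf N)^{-1}\,\theta_\rho(\mathsf Q)\bigr).
\]
Both terms are nonnegative. For $\rho\in\SL_2(\C)^3$, the first is zero by Lemma~\ref{l7}, and the second is $m(T_\rho)=\Lambda(\rho)$ by Lemma~\ref{l6}.
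\end{proof}

Theorem~\ref{t2} follows from Theorem~\ref{t3} and Propositions~\ref{p1} and~\ref{p2}.

\subsection{The five-manifold: discontinuity almost everywhere}

We use the sum formula for $L^2$-torsion \cite[Theorem~3.35]{Lueck}. If two complexes in a based short exact sequence are $\det$-$L^2$-acyclic, then so is the third, and the torsion of the middle complex is the sum of the other two torsions. By simple homotopy invariance, the torsion of a manifold may be computed from a handle decomposition.

\begin{proposition}\label{p3}
There is a closed connected orientable smooth five-manifold $M$ with fundamental group $G$ that satisfies Theorem~\textup{\ref{t1}(i)} and
\begin{equation}\label{e22}
\Tor(M;\rho)=\Tor(M;\rho_{\mathrm{triv}})+2\Lambda(\rho),\qquad\rho\in\SL_2(\C)^3.
\end{equation}
\end{proposition}

\begin{proof}
Let $X_0$ be the product of $S^1$ with a finite presentation complex of $G_0$. Adding the cells of the presentation complex one at a time filters the chain complex of its universal cover. The quotients are two-term complexes with differential $\pm(t-1)$. Now $\log\det\theta_\rho(t-1)=m(\rho(t))\ge0$. So the twisted complex of $X_0$ is $\det$-$L^2$-acyclic for every $\rho$, and $\Tor(X_0;\rho)=0$ for $\rho\in\SL_2(\C)^3$.

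Choose an integer $k\ge1$ with $k\mathbf L\in M_d(\Z[G])$. Form $X$ from $X_0$ by wedging on $d$ two-spheres and attaching $d$ three-cells, so that the relative boundary matrix is $k\mathbf L$. By Theorem~\ref{t3}, the square matrix $\theta_\rho(k\mathbf L)$ has positive determinant. Hence it is injective with dense range. Thus the twisted complex of $X$ is $\det$-$L^2$-acyclic for every $\rho$, and
\begin{equation}\label{e23}
\Tor(X;\rho)=2d\log k+\Lambda(\rho),\qquad\rho\in\SL_2(\C)^3.
\end{equation}

The complex $X$ has dimension three. Thicken its two-skeleton to an orientable six-dimensional handlebody $N_2$, choosing the framings so that $N_2$ is spin. The dual handles have index at least four, so $\partial N_2\to N_2$ induces isomorphisms on $\pi_1$ and $\pi_2$. By general position, the attaching maps of the three-cells are represented by disjoint embedded two-spheres in the five-manifold $\partial N_2$. Their normal bundles have rank three and vanishing $w_2$, and are therefore trivial. Attaching three-handles gives a compact orientable six-manifold $N$ whose handle chain complex over $\Z[G]$ is that of $X$.

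Let $M=\partial N$. The dual decomposition builds $N$ from $M\times[0,1]$ with handles of index at least three. So $M$ is connected and $\pi_1(M)=G$. The $p$th boundary matrix of the pair $(N,M)$ is, up to sign, the adjoint over $\Z[G]$ of the boundary matrix $c_{7-p}$ of $X$. Put $\rho^\vee(g)=\rho(g^{-1})^*$. Then
\[
\theta_\rho(c_{7-p}^*)=\theta_{\rho^\vee}(c_{7-p})^*.
\]
Consequently the twisted complex of $(N,M)$ is $\det$-$L^2$-acyclic for every $\rho$, with torsion $-\Tor(X;\rho^\vee)$. By the sum formula, the twisted complex of $M$ is $\det$-$L^2$-acyclic for every $\rho$, and
\[
\Tor(M;\rho)=\Tor(X;\rho)+\Tor(X;\rho^\vee),\qquad\rho\in\SL_2(\C)^3.
\]
For these $\rho$ we have $\norm{\rho^\vee(g)}=\norm{\rho(g)}$, so $\Lambda(\rho^\vee)=\Lambda(\rho)$. Since $\Lambda(\rho_{\mathrm{triv}})=0$, equation \eqref{e22} follows from \eqref{e23}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
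Let $M$ be as in Proposition~\ref{p3}, so that (i) holds. Consider the map
\[
\Psi(g,w,B,C)=(gA_wg^{-1},\,gBg^{-1},\,gCg^{-1})
\]
on the nonempty open set where $g\in\SL_2(\K)$, $(B,C)\in\mathcal O_\K$, $w\in\K$ and $0<|w|<r(B)$. Since $A_w$ has distinct eigenvalues, $\Psi$ is a submersion. Its image $\mathcal U_\K$ is therefore open in $\SL_2(\K)^3$, and it is contained in $\SL_2(\K)\times\mathcal O_\K$.

Each $\rho\in\mathcal U_\K$ is irreducible over $\C$ on $F$, because $B_{12}B_{21}\ne0$. The same is true of all nearby representations of $G$. By Schur's lemma, they send the finitely many generators of the other two factors to $\pm I$, and hence to $I$. Thus $\mathcal U_\K$ is open in $\Hom(G,\SL_2(\K))$.

By Lemma~\ref{l2} and Proposition~\ref{p1}, the zeros of $\Lambda$ are dense in $\mathcal U_\K$. They form a $G_\delta$ set, because $\Lambda$ is nonnegative and upper semicontinuous. On the other hand, a polar set has zero area and meets $\R$ in a set of zero length. By Lemma~\ref{l1}, Proposition~\ref{p2} and Fubini's theorem, $\Lambda\circ\Psi>0$ almost everywhere. Since $\Psi$ is a submersion onto $\mathcal U_\K$, we have $\Lambda>0$ almost everywhere on $\mathcal U_\K$. Every point of $\mathcal U_\K$ at which $\Lambda>0$ is a limit of zeros, and so is a point of discontinuity. Together with \eqref{e22}, this proves (ii).

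Adding a trivial summand of dimension $n-2$ is a continuous map from $\Hom(G,\SL_2(\K))$ to $\Hom(G,\SL_n(\K))$. It changes $\Tor(M;\cdot)$ by a constant. Hence (iii) follows from (ii).
\end{proof}

\begin{remark}\label{r1}
Suppose that $\Tor(X;\cdot)$ is defined on an open subset of a representation variety. It is a linear combination of the functions $\log\det\Delta_p(\rho)$, where $\Delta_p(\rho)$ are the twisted Laplacians. Each of these is the infimum over $\varepsilon>0$ of the continuous functions $\log\det(\Delta_p(\rho)+\varepsilon)$, and so is upper semicontinuous. By Baire's theorem, $\Tor(X;\cdot)$ is continuous at the points of a dense $G_\delta$ set. Theorem~\ref{t1} shows that this set can have measure zero.
\end{remark}

\section{Concluding Remark}

Two restricted forms of the continuity question lie outside the reach of this construction. The first concerns torsion in the fundamental group. Our projections come from the finite subgroups of $V$, whose orders are unbounded. In particular, $M$ is not aspherical, and Theorem~\ref{t2} does not answer L\"uck's separate question about continuity of the determinant for groups with a bound on the orders of their finite subgroups \cite[Question~9.11]{LueckTwist}.

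\begin{question}
Is there a closed aspherical manifold whose twisted $L^2$-torsion is defined everywhere and is discontinuous?
\end{question}

The second concerns the representations. Every discontinuity exhibited above is a limit of representations that are not injective on $F$. The analyticity theorem of \cite{BR}, in contrast, applies near a discrete faithful representation.

\begin{question}
Is twisted $L^2$-torsion continuous at a discrete faithful representation into $\SL_2(\C)$, provided that it is defined in a neighborhood of that representation?
\end{question}

\end{document}
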